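\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[titletoc]{appendix}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\proof}{\noindent\textbf{Proof: }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Hamilton-Jacobi theory, Ma\~n\'e's Critical Values and Amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Tonelli Lagrangian on a closed manifold has a critical value on each covering
space: it is the least energy at which the Hamilton-Jacobi equation has a global
subsolution there. Fathi and Maderna proved that the values $c_u$ and $c_a$ of the
universal and the abelian covering agree if the fundamental group is amenable.
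We settle the converse: it is true in dimensions at most three and false in every
dimension $n\geq4$. In fact, for each $n\geq 4$ there is a closed $n$-manifold whose
fundamental group contains every finitely presented group, and on which every
Tonelli Lagrangian has the same critical value on all coverings. Both statements
follow from a necessary and sufficient condition, in terms of the deck group alone,
for two regular coverings to have the same critical values. In dimension at least
three the same condition decides whether all the energy levels above $c_u$ are
always of contact type.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $H$ be a Tonelli Hamiltonian on a closed manifold $M$. The Hamilton-Jacobi
inequality at energy $k$ can be posed globally in two ways:
\begin{enumerate}
\item $H(x,\eta(x))\leq k$, where $\eta$ is a closed $1$-form on $M$;
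\item $H(x,dF(x))\leq k$, where $F$ is a function on the universal covering $\widetilde M$.
\end{enumerate}
Both ask for a Lagrangian graph in the sublevel set of the lifted Hamiltonian on
$T^*\widetilde M$. In the first problem this graph must be invariant under the deck
group $\Gamma=\pi_1(M)$, although its generating function need not be. The infima of
the admissible energies are Ma\~n\'e's critical values $c_a$ and $c_u$
\cite{Mane,CIPP,PP}, and $c_u\leq c_a$.

The two numbers govern different parts of the dynamics. The value $c_a$ is the lowest
energy of a minimizing measure, and the levels above it are of contact type. The value
$c_u$ is the threshold for the action functional on contractible loops to be bounded
below, and it separates the two regimes in the existence theory of periodic orbits
\cite{Contreras}. It also has a central place in the symplectic topology of magnetic
flows \cite{CFP}. One would therefore like to know on which manifolds the two
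values can differ.

There are results in both directions. G.~P.~Paternain and M.~Paternain \cite{PP} found
a Lagrangian on a surface of genus two with $c_u<c_a$. Cieliebak, Frauenfelder and
Paternain \cite{CFP} computed a homogeneous example on compact quotients of
$PSL(2,\R)$. On the other hand, Fathi and Maderna \cite{FM} showed, by averaging
subsolutions, that $c_u=c_a$ for all Lagrangians when $\Gamma$ is amenable. This leaves
the question of the converse:
\begin{quote}
\emph{If $\pi_1(M)$ is not amenable, is there a Tonelli Lagrangian on $M$ with $c_u<c_a$?}
\end{quote}
We have not seen it printed as a conjecture, and we know of no earlier answer.

In this paper we answer the question in every dimension. The main difference from the
earlier work is that we neither average nor use a special geometry. We isolate instead a
property of a single element of $\Gamma$. Call $g$ \emph{ascending} if some Lipschitz
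function on $\Gamma$ increases by at least one whenever its argument is multiplied on
the right by $g$. We prove that, if $\dim M\geq3$, a gap $c_u<c_a$ occurs for some
Lagrangian exactly when the commutator subgroup contains an ascending element. When it
does, a gap occurs for an exact magnetic Lagrangian with any prescribed Riemannian
metric. The criterion applies to any two nested regular coverings
(Theorem~\ref{criterion}), and it includes the equality of Fathi and Maderna.

With this criterion we show that the answer to the question is positive if $\dim M\leq3$
(Theorem~\ref{low}). It is negative in every higher dimension (Theorem~\ref{counter}), and
in a strong sense. The fundamental group of our examples contains all finitely presented
groups, and yet the critical value is the same on all coverings, as it would be for a
finite group. The equality $c_u=c_a$ persists on all finite coverings of the examples.
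It also has an analogue there for magnetic fields that are not exact. The group is built
from an ascending HNN extension of a universal finitely presented group. This device is
familiar from the construction of groups with vanishing homology or bounded cohomology,
see \cite{BDM,FLM}.

The rest of the paper is arranged as follows. Section~2 fixes the notation and recalls
the facts that we use. In Section~3 we introduce ascending elements and prove the
criterion. Section~4 translates it into a statement on energy levels. Section~5 contains
the answer to the question, together with an example in which the gap is not explained
by quasimorphisms. Section~6 lists what remains open. The embedding theorems that we
need from group theory are stated in an appendix.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

Throughout, $M$ is a closed connected smooth manifold and $\Gamma=\pi_1(M,x_0)$. A Tonelli
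Lagrangian is a smooth function $L:TM\to\R$ that is superlinear and has positive definite
Hessian on each fiber. Its Legendre transform is denoted by $H$. Lifts of functions, forms,
metrics and vector fields to a covering keep their names. A loop is a closed piecewise
$C^1$ curve $\gamma:[0,T]\to M$, with any $T>0$, and
\[
A_{L+k}(\gamma)=\int_0^T\big(L(\gamma,\dot\gamma)+k\big)\,dt .
\]

\subsection{Critical values of a covering}

Let $K$ be a normal subgroup of $\Gamma$ and put $M_K=\widetilde M/K$. A loop lifts to a closed
curve in $M_K$ exactly when its class belongs to $K$. Since $K$ is normal, this condition
does not depend on base points.

\begin{definition}
The critical value of $L$ on $M_K$ is
\[
c_K(L)=\inf\{k\in\R:\ A_{L+k}(\gamma)\geq0\ \text{for every loop $\gamma$ with class in }K\}.
\]
We write $c_u=c_{\{1\}}$, $c_a=c_{[\Gamma,\Gamma]}$ and $c=c_\Gamma$.
\end{definition}

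These numbers are finite, and $K\subset K'$ implies $c_K\leq c_{K'}$. The critical value of an
arbitrary connected covering is defined in the same way and lies between $c_u$ and $c$.
The link with the Hamilton-Jacobi equation is the following known result.

\begin{proposition}[\cite{CIPP,PP}]\label{HJ}
For every normal subgroup $K$,
\[
c_K(L)=\inf_{F\in C^\infty(M_K)}\ \sup_{y\in M_K}H(y,dF(y)).
\]
Moreover, $c_a(L)=\inf_\eta\max_{x\in M}H(x,\eta(x))$, where $\eta$ runs over the smooth closed
$1$-forms on $M$.
\end{proposition}

Given a Riemannian metric and a $1$-form $\theta$, the \emph{exact magnetic Lagrangian} and its
Hamiltonian are
\[
L_\theta(x,v)=\tfrac12|v|^2-\theta(v),\qquad H_\theta(x,p)=\tfrac12|p+\theta|^2 .
\]

\subsection{Amenable groups and quasimorphisms}

A group $G$ is amenable if $\ell^\infty(G)$ has a mean that is invariant under right
translations. Virtually solvable groups are amenable, and a group containing the free group
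$F_2$ is not.

A map $\varphi:G\to\R$ is a quasimorphism if its defect
$D=\sup_{x,y}|\varphi(xy)-\varphi(x)-\varphi(y)|$ is finite. It is homogeneous if
$\varphi(x^j)=j\varphi(x)$ for all $j\in\Z$. We use the following standard facts on a homogeneous
quasimorphism $\varphi$, for which see \cite[Chapter~2]{scl}.
\begin{itemize}
\item It is invariant under conjugation and additive on commuting elements.
\item Its defect equals $\sup_{x,y}|\varphi([x,y])|$ (Bavard \cite{Bavard}). In particular, if $\varphi$ is
not a homomorphism, then it is nonzero on some commutator.
\item If it vanishes on a normal subgroup, then it descends to the quotient.
\item If $G$ is amenable, then $\varphi$ is a homomorphism.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Hamilton-Jacobi Equation on a Covering}

\subsection{Ascending elements}

Let $G$ be a group with a finite symmetric generating set $S$, and let $\|w\|$ be the word length
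of $w$. A function $u:G\to\R$ is \emph{Lipschitz} if there is $\kappa>0$ such that
\[
|u(xs)-u(x)|\leq\kappa\qquad\text{for all }x\in G,\ s\in S .
\]Then $|u(xw)-u(x)|\leq\kappa\|w\|$ for all $x,w$. Hence the notion does not depend on $S$, and
$x\mapsto u(xw)$ is again Lipschitz for each fixed $w$.

\begin{definition}
An element $g\in G$ is ascending in $G$ if there is a Lipschitz function $u$ such that
\[
u(xg)\geq u(x)+1\qquad\text{for all }x\in G .
\]
\end{definition}

If $u$ works for $g$, then $x\mapsto u(xw)$ works for $wgw^{-1}$. So the property depends only on the
conjugacy class.

Fix $g\in G$. A \emph{word of type $(p,q)$} is a finite sequence of $p+q$ letters, of which $p$ are the
symbol $g$ and $q$ are taken from $S$. There is no letter for $g^{-1}$. If $g$ is ascending, with
$u$ and $\kappa$ as above, and a word of type $(p,q)$ represents $h\in G$, then adding the increments
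along the word gives
\begin{equation}\label{sum}
u(xh)-u(x)\geq p-\kappa q\qquad\text{for all }x\in G .
\end{equation}
The next lemma is the usual duality between potentials and negative cycles in a weighted
graph. It is a discrete form of Proposition~\ref{HJ}.

\begin{lemma}\label{dual}
An element $g$ fails to be ascending if and only if, for every $\varepsilon>0$, the identity is
represented by a word of type $(p,q)$ with $q<\varepsilon p$.
\end{lemma}

\proof If $g$ is ascending, then \eqref{sum} with $h=1$ shows that every word representing the
identity has $q\geq p/\kappa$.

Conversely, suppose that there is $\varepsilon>0$ such that all such words have $q\geq\varepsilon p$. Define
\[
u(x)=\sup\{p-q/\varepsilon:\ x\text{ is represented by a word of type }(p,q)\}.
\]
Appending to a word for $x$ a shortest $S$-word for $x^{-1}$, we get $q+\|x\|\geq\varepsilon p$. So
$u(x)\leq\|x\|/\varepsilon$ is finite. Appending a single letter, we get $u(xg)\geq u(x)+1$ and
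$u(xs)\geq u(x)-1/\varepsilon$ for $s\in S$. Since $S$ is symmetric, $u$ is Lipschitz.
\qed

We now collect the ways in which we shall recognize ascending elements. Item 2 is the
averaging argument of \cite{FM}.

\begin{lemma}\label{tools}
Let $G$ be finitely generated and $g\in G$.
\begin{enumerate}
\item If $g$ has finite order or is conjugate to $g^{-1}$, then $g$ is not ascending.
\item If $G$ is amenable and $g$ is ascending, then $\chi(g)>0$ for some homomorphism $\chi:G\to\R$.
\item If $\varphi(g)\neq0$ for a homogeneous quasimorphism $\varphi$, then $g$ is ascending.
\item Let $N$ be a normal subgroup none of whose elements is ascending in $G$. If $g$ is ascending
in $G$, then its image is ascending in $G/N$.
\end{enumerate}
\end{lemma}

\proof 1. If $g^j=1$ with $j\geq1$, we have a word of type $(j,0)$ for the identity. If $wgw^{-1}=g^{-1}$, then
$g^jwg^jw^{-1}=1$ gives a word of type $(2j,2\|w\|)$ for every $j$. Now apply Lemma~\ref{dual}.

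2. Let $u$ be as in the definition. For $h\in G$ the function $b_h(x)=u(xh)-u(x)$ is bounded, and
$b_{hh'}(x)=b_h(x)+b_{h'}(xh)$. If $m$ is a right invariant mean, then $\chi(h)=m(b_h)$ is a
homomorphism, and $\chi(g)\geq1$.

3. Changing the sign of $\varphi$ if necessary, choose $j\geq1$ with $j\varphi(g)\geq D+1$. A quasimorphism is
Lipschitz, hence so is $u(x)=\sum_{i=0}^{j-1}\varphi(xg^i)$. Moreover,
\[
u(xg)-u(x)=\varphi(xg^j)-\varphi(x)\geq j\varphi(g)-D\geq1 .
\]

4. Let $u$ and $\kappa$ show that $g$ is ascending, and suppose that its image is not. Apply
Lemma~\ref{dual} in $G/N$, with the image of $S$ as generating set, and lift the letters. We obtain a
word of type $(p,q)$, with $q<p/(2\kappa)$, that represents an element $h\in N$. By \eqref{sum},
$u(xh)-u(x)\geq p/2\geq1/2$ for all $x$. So $2u$ shows that $h$ is ascending in $G$, a contradiction.
\qed

\subsection{Reduction and Reconstruction}

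Let $K\subset K'$ be normal subgroups of $\Gamma$. The deck group of $M_K\to M$ is $G=\Gamma/K$, which is
finitely generated. By Proposition~\ref{HJ}, the equality $c_K=c_{K'}$ means that any subsolution
on $M_K$ can be replaced by one that descends to $M_{K'}$, at an arbitrarily small cost in
energy. We first give a sufficient condition for this.

\begin{proposition}[Reduction]\label{reduction}
If no element of $K'/K$ is ascending in $G$, then $c_K(L)=c_{K'}(L)$ for every Tonelli Lagrangian $L$.
\end{proposition}

\proof Let $k<c_{K'}(L)$. There is a loop $\gamma$ with class in $K'$ and $A_{L+k}(\gamma)=-\delta<0$. We may
take the base point at $\gamma(0)$. Let $g\in K'/K$ be the image of the class of $\gamma$. For each element
$s$ of a finite symmetric generating set of $G$, choose a based loop $\gamma_s$ representing $s$. Choose
$C>0$ with $A_{L+k}(\gamma_s)\leq C$ for all $s$.

By Lemma~\ref{dual}, the identity of $G$ is represented by a word of type $(p,q)$ with $Cq<\delta p$.
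Concatenate the loops $\gamma$ and $\gamma_s$ in the order given by this word. The resulting loop has
its class in $K$, and its action is at most $-\delta p+Cq<0$. Therefore $k\leq c_K(L)$. Letting $k$ tend to
$c_{K'}(L)$ gives the result.
\qed

In the opposite direction, we turn the Lipschitz function of an ascending element into a
subsolution on $M_K$ that has no counterpart on $M_{K'}$.

\begin{proposition}[Reconstruction]\label{reconstruction}
Let $C\subset M$ be a smoothly embedded oriented circle whose class belongs to $K'$ and has
ascending image in $G$. For every Riemannian metric on $M$ there is a smooth $1$-form $\theta$ such that
\[
c_K(L_\theta)<c_{K'}(L_\theta)=\tfrac12 .
\]
\end{proposition}

\proof \emph{The form $\theta$.} Extend the positive unit tangent field of $C$ to a unit vector field near $C$.
Multiply it by a smooth function with values in $[0,1]$ that is supported near $C$ and equals $1$
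exactly on $C$. We get a vector field $Z$ on $M$ with $|Z|<1$ off $C$, for which $C$ is a periodic orbit.
Its period is the length $\ell$ of $C$. Let $\theta$ be the $1$-form dual to $Z$. Then
\[
L_\theta+\tfrac12=\tfrac12|v-Z|^2+\tfrac12\big(1-|\theta|^2\big)\geq0,
\]
with equality along the orbit $C$. Hence every loop has nonnegative action for $k=\frac12$, while $C$ has
negative action for each $k<\frac12$. Thus $c_{K'}(L_\theta)=\frac12$.

\emph{A function on $M_K$.} Take the base point on $C$ and a point $y_0\in M_K$ above it. Let $g\in G$ be the
image of the class of $C$, and let $\phi^t$ be the flow of the lift of $Z$. This flow commutes with the
action of $G$, and $\phi^\ell(y_0)=gy_0$. Let $u:G\to\R$ be Lipschitz with $u(xg)\geq u(x)+1$.

Choose a smooth compactly supported $\rho\geq0$ on $M_K$ such that $\sum_{h\in G}\rho(h^{-1}y)=1$ for all $y$,
and define
\[
f_0(y)=\sum_{h\in G}u(h)\,\rho(h^{-1}y).
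\]
For $x\in G$ we have
\begin{equation}\label{local}
f_0(xy)-u(x)=\sum_{h\in G}\big(u(xh)-u(x)\big)\rho(h^{-1}y).
\end{equation}
Let $E\subset M_K$ be a compact set that contains $\phi^{[0,\ell]}(y_0)$ and whose translates cover $M_K$.
For $y$ near $E$, only finitely many $h$ contribute to \eqref{local}. Their coefficients are bounded by
$\kappa\|h\|$, independently of $x$. So there is a constant $B$ with
\[
|df_0|\leq B\ \text{ on }M_K,\qquad |f_0(xy)-u(x)|\leq B\ \text{ for }x\in G,\ y\in E .
\]

Let $\widehat C$ be the preimage of $C$ in $M_K$. Each $y\in\widehat C$ is of the form $x\phi^s(y_0)$ with $x\in G$ and
$0\leq s<\ell$. Then $\phi^{j\ell}(y)=xg^j\phi^s(y_0)$, and so
\[
f_0(\phi^{j\ell}(y))-f_0(y)\geq u(xg^j)-u(x)-2B\geq j-2B\qquad(j\geq1).
\]
Fix an integer $j\geq2B+2$, put $\tau=j\ell$, and set
\[
f=\int_0^\tau f_0\circ\phi^t\,dt .
\]
The maps $\phi^t$, $0\leq t\leq\tau$, are lifted from the compact manifold $M$, so their differentials are
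uniformly bounded. Hence $|df|\leq B'$ for some $B'$. The function
\[
df(Z)=f_0\circ\phi^\tau-f_0
\]
also has bounded differential, and it is at least $2$ on $\widehat C$. Consequently there is $r>0$ such that
$df(Z)\geq1$ on the $r$-neighbourhood $V$ of $\widehat C$.

\emph{The subsolution.} The set $V$ is the preimage of the $r$-neighbourhood of $C$. By compactness of $M$
there is $a>0$ with $|\theta|\leq1-a$ off $V$. For $\varepsilon>0$ put $F=-\varepsilon f$. Then
\[
|\theta+dF|^2\leq1-2\varepsilon+\varepsilon^2B'^2\ \text{ on }V,\qquad |\theta+dF|\leq1-a+\varepsilon B'\ \text{ off }V .
\]
For small $\varepsilon$ we conclude that $k:=\sup\frac12|\theta+dF|^2<\frac12$. On $TM_K$ we have
\[
L_\theta+k-dF(v)=\tfrac12|v|^2-(\theta+dF)(v)+k\geq0 .
\]
Integrating over closed curves in $M_K$ gives $c_K(L_\theta)\leq k<\frac12$.
\qed

The two propositions combine into the criterion.

\begin{theorem}\label{criterion}
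Let $\dim M\geq3$ and let $K\subset K'$ be normal subgroups of $\Gamma$. The following are equivalent.
\begin{enumerate}
\item $c_K(L)=c_{K'}(L)$ for every Tonelli Lagrangian $L$.
\item For some Riemannian metric, $c_K(L_\theta)=c_{K'}(L_\theta)$ for every $1$-form $\theta$.
\item No element of $K'/K$ is ascending in $\Gamma/K$.
\end{enumerate}
In particular, $c_u=c_a$ for all Tonelli Lagrangians if and only if no element of $[\Gamma,\Gamma]$ is
ascending in $\Gamma$.
\end{theorem}

\proof Clearly 1 implies 2, and 3 implies 1 by Proposition~\ref{reduction}. Since $\dim M\geq3$, every
element of $\Gamma$ is represented by an embedded circle. So 2 implies 3 by
Proposition~\ref{reconstruction}.
\qed

\begin{remark}\label{amenable}{\rm
If $\Gamma$ is amenable, then $[\Gamma,\Gamma]$ has no ascending element by Lemma~\ref{tools}.2.
Proposition~\ref{reduction}, which holds in every dimension, then gives the equality $c_u=c_a$ of
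Fathi and Maderna.}
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Critical values and dynamics}

Let $\lambda$ be the Liouville form of $T^*M$. A regular level $\Sigma=H^{-1}(k)$ is of contact type if
$d\lambda|_\Sigma$ has a primitive $\alpha$ such that $\alpha(X_H)$ vanishes nowhere. It is known that levels above $c_a$
are of contact type and that a gap $c_u<c_a$ obstructs this property, see \cite{Contreras}. Together with
Theorem~\ref{criterion}, this gives a dynamical form of the criterion. We include the short proof.

\begin{proposition}\label{contact}
Let $\dim M\geq3$. The subgroup $[\Gamma,\Gamma]$ contains no ascending element of $\Gamma$ if and only if, for every
Tonelli Hamiltonian on $T^*M$, all the levels with $k>c_u$ are of contact type.
\end{proposition}

\proof Suppose that there is no such element, and let $k>c_u=c_a$. By Proposition~\ref{HJ} there is a
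closed form $\eta$ with $H(x,\eta(x))<k$ on $M$. Let $\alpha$ be $\lambda$ minus the pull-back of $\eta$. By convexity,
\[
\alpha(X_H)=(p-\eta(x))\cdot\partial_pH(x,p)\geq k-H(x,\eta(x))>0\qquad\text{on }\Sigma .
\]
So $\Sigma$ is regular and of contact type.

Now suppose that $[\Gamma,\Gamma]$ has an ascending element. Take $C$ and $\theta$ as in the proof of
Proposition~\ref{reconstruction}, with $K=\{1\}$ and $K'=[\Gamma,\Gamma]$. The level $\Sigma=H_\theta^{-1}(\frac12)$ lies above
$c_u$. At the points of the zero section over $C$ we have $\partial_pH_\theta=Z$. We also have $\partial_xH_\theta=0$ there,
because $|\theta|$ is maximal on $C$. These points therefore form a periodic orbit in $\Sigma$, and $\lambda$ vanishes on it.

The level $\Sigma$ is a sphere bundle over $M$ with simply connected fiber, so $\pi_1(\Sigma)=\Gamma$ and the orbit
is null-homologous in $\Sigma$. Hence every primitive $\alpha$ of $d\lambda|_\Sigma$ has integral zero on the orbit,
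and $\alpha(X_H)$ vanishes somewhere.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}

We now apply the criterion to the question in the Introduction.

\subsection{Dimensions at most three}

\begin{theorem}\label{low}
Let $\dim M\leq3$. Then $c_u=c_a$ for all Tonelli Lagrangians on $M$ if and only if $\Gamma$ is amenable.
If $\Gamma$ is not amenable, then for every Riemannian metric there is $\theta$ with $c_u(L_\theta)<c_a(L_\theta)$.
\end{theorem}

\proof The amenable case is Remark~\ref{amenable}. Let $\Gamma$ be non-amenable, so that $\dim M$ is $2$ or $3$. By
Proposition~\ref{reconstruction}, it is enough to find an embedded circle whose class is ascending and lies in
$[\Gamma,\Gamma]$.

If $M$ is a surface, its Euler characteristic is negative. So it is the connected sum of a torus and a closed
surface other than the sphere. The circle along which the sum is made represents a nontrivial
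commutator $g$. The group $\Gamma$ is torsion-free and word hyperbolic, so no nontrivial power of $g$ is conjugate to
its inverse. In a word hyperbolic group such an element has positive stable commutator length
\cite{CF}. By Bavard duality \cite{Bavard}, $\varphi(g)\neq0$ for some homogeneous quasimorphism $\varphi$. Thus $g$
is ascending by Lemma~\ref{tools}.3.

If $\dim M=3$, we use a theorem of Minasyan and Osin \cite{MO}. It states that the fundamental group of a compact
$3$-manifold is virtually polycyclic, or acylindrically hyperbolic, or has an infinite cyclic normal
subgroup with acylindrically hyperbolic quotient. The first case is excluded here. An acylindrically hyperbolic
group has a homogeneous quasimorphism that is not a homomorphism \cite{BF,Osin}. Pulling it back if necessary, we
get one on $\Gamma$. It is nonzero on some commutator, which is ascending by Lemma~\ref{tools}.3 and is represented
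by an embedded circle.
\qed

\begin{remark}{\rm
The last argument works whenever $\dim M\geq3$ and $\Gamma$ has an acylindrically hyperbolic quotient. For
instance, every closed negatively curved manifold carries a $1$-form $\theta$ with $c_u(L_\theta)<c_a(L_\theta)$ for its
given metric.}
\end{remark}

\subsection{A gap without quasimorphisms}

The converse of Lemma~\ref{tools}.3 is false, so the criterion is not a restatement of the existence of
quasimorphisms.

\begin{proposition}\label{wreath}
There is a finitely presented group $\Gamma$ all of whose homogeneous quasimorphisms are homomorphisms, and such that
$[\Gamma,\Gamma]$ contains an ascending element. Hence every closed manifold of dimension at least three with this
fundamental group carries a Lagrangian with $c_u<c_a$.
\end{proposition}

\proof Let $Q$ be Houghton's group of the permutations of $X=\{1,2,3\}\times\mathbb{N}$ that are eventually a
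translation on each of the three rays. It contains the finitary permutations as a normal subgroup with quotient
$\Z^2$, so it is amenable and acts $2$-transitively. It is finitely presented \cite{Brown}, and its point stabilizers are
isomorphic to $Q$. Put
\[
W=\bigoplus_XF_2,\qquad\Gamma=W\rtimes Q .
\]
Cornulier \cite{Cornulier} proved that a permutational wreath product of finitely presented groups is finitely
presented if the point stabilizers are finitely generated and there are finitely many orbits on pairs. So $\Gamma$ is
finitely presented.

Choose a homogeneous quasimorphism $\varphi$ on $F_2$, of defect $D$, and $z\in[F_2,F_2]$ with $\varphi(z)\geq D+1$. For
$(w,q)\in\Gamma$ define
\[
u(w,q)=\sum_{\xi\in X}\varphi(w_\xi).
\]
Fix $\xi_0\in X$. Right multiplication by an element of $Q$ does not change $u$. Right multiplication by an element
$y$ of the factor $F_2$ at $\xi_0$ replaces the single coordinate $w_{q\xi_0}$ by $w_{q\xi_0}y$. So it changes $u$ by an amount
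within $D$ of $\varphi(y)$. These two subgroups generate $\Gamma$. Therefore $u$ is Lipschitz, and the element $z$, placed at
$\xi_0$, is ascending.

Let $\psi$ be a homogeneous quasimorphism on $\Gamma$. We use the standard argument with commuting conjugates, see
\cite{Kotschick}. Given $w,w'\in W$ and $j\geq1$, there are $j$ conjugates of the subgroup $\langle w,w'\rangle$ with pairwise
disjoint supports. The product of the corresponding $j$ conjugates of $[w,w']$ is a single commutator. Hence
$j|\psi([w,w'])|$ is at most the defect of $\psi$, for every $j$. So $\psi|_W$ is a homomorphism, and it is $Q$-invariant.
Then $(w,q)\mapsto\psi(w)$ is a homomorphism of $\Gamma$. Its difference with $\psi$ vanishes on $W$ and descends to the
amenable group $Q$, so it is a homomorphism too.
\qed

\subsection{The counterexample in dimensions at least four}

We construct a very large group that has no ascending elements at all. The first step makes all the elements of a
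normal subgroup conjugate to their inverses. The results quoted in the proofs are stated in Appendix~\ref{app}.

\begin{lemma}\label{HNN}
There are a finitely presented group $\Gamma_0$ and an epimorphism $\chi:\Gamma_0\to\Z$ whose kernel $N$ has the following
properties.
\begin{enumerate}
\item $N$ contains a copy of every finitely presented group.
\item Every element of $N$ is conjugate in $N$ to its inverse, and has roots of all orders in $N$.
\item $N$ is acyclic.
\end{enumerate}
\end{lemma}

\proof Let $U=\langle Y\mid R\rangle$ be a finitely presented acyclic group that contains every countable recursively
presented group (Theorem~\ref{universal}). For each word $w$ in $Y^{\pm1}$ and each $j\geq2$ introduce new generators $s_w$
and $r_{w,j}$, and put
\[
U^+=\big\langle\,Y,\ s_w,\ r_{w,j}\ \big|\ R,\ \ s_wws_w^{-1}=w^{-1},\ \ r_{w,j}^{\,j}=w\,\big\rangle .
\]
This presentation is recursive.

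Adding one generator $s_w$ with its relation is an HNN extension along the inversion of the cyclic subgroup
$\langle w\rangle$. Adding one generator $r_{w,j}$ with its relation is an amalgamated product over $\langle w\rangle$ with a cyclic
group. This cyclic group is infinite if $w$ has infinite order, and it has order $jd$ if $w$ has order $d$. Each such step is
injective, and $U^+$ is their direct limit. So $U$ embeds in $U^+$.

By the choice of $U$, the group $U^+$ embeds in $U$. Let $\iota:U\to U$ be the composition of the two embeddings. Every element
of $\iota(U)$ is conjugate in $U$ to its inverse and has roots of all orders in $U$. Define
\[
\Gamma_0=\big\langle\,U,\ t\ \big|\ tyt^{-1}=\iota(y),\ y\in Y\,\big\rangle,\qquad\chi(t)=1,\quad\chi(U)=0 .
\]
This ascending HNN extension is finitely presented and contains $U$. The kernel of $\chi$ is the increasing union
\[
N=\bigcup_{j\geq0}t^{-j}Ut^j .
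\]
Property 1 follows from $U\subset N$. Property 2 follows from the identity $t^{-j}xt^j=t^{-j-1}\iota(x)t^{j+1}$ for $x\in U$.
Property 3 holds because homology commutes with increasing unions.
\qed

The element $t$ is still ascending in $\Gamma_0$. We remove this last source of ascending elements with a symmetry of
order three. Put
\[
\Gamma_1=\{(x_1,x_2,x_3)\in\Gamma_0^3:\ \chi(x_1)+\chi(x_2)+\chi(x_3)=0\},\qquad\Pi=\Gamma_1\rtimes\Z/3,
\]
where $\Z/3$ permutes the factors cyclically. The subgroup $N^3$ is normal in $\Pi$, and
\[
\Pi/N^3=P=A\rtimes\Z/3,\qquad A=\{(a_1,a_2,a_3)\in\Z^3:\ a_1+a_2+a_3=0\}.
\]

\begin{lemma}\label{Pi}
The group $\Pi$ is finitely presented and has no ascending element. If $\Pi'$ is a subgroup of finite index, then no
element of $[\Pi',\Pi']$ is ascending in $\Pi'$.
\end{lemma}

\proof The group $\Gamma_1$ projects onto each product of two of the three factors, because $\chi$ is onto. So it is finitely
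presented by Theorem~\ref{VSP}, and so is its finite extension $\Pi$.

Let $\Pi'$ have finite index in $\Pi$. Every element of $N^3$ has roots of all orders, so it is trivial in every finite quotient
of $\Pi$. Hence $N^3\subset\Pi'$. Every element of $N^3$ is conjugate in $N^3$ to its inverse, so it is not ascending in $\Pi'$, by
Lemma~\ref{tools}.1.

Suppose that $g$ is ascending in $\Pi'$. By Lemma~\ref{tools}.4, its image is ascending in $\Pi'/N^3$. This group is virtually
abelian, hence amenable. By Lemma~\ref{tools}.2 there is a homomorphism $\Pi'/N^3\to\R$ that is positive on the image of $g$.
In particular $g\notin[\Pi',\Pi']$.

For $\Pi'=\Pi$ there is no such homomorphism at all. Indeed, a homomorphism $P\to\R$ vanishes on $\Z/3$. Its restriction to $A$ is
invariant under the cyclic permutation, so it vanishes as well, since the three cyclic permutations of an element of $A$ add up
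to zero.
\qed

\begin{theorem}\label{counter}
For every $n\geq4$ there is a closed $n$-manifold $M$ with the following properties.
\begin{enumerate}
\item $\pi_1(M)$ contains every finitely presented group. In particular it is not amenable.
\item Every Tonelli Lagrangian $L$ on $M$ satisfies $c_u(L)=c_a(L)=c(L)$. So $L$ has the same critical value on all connected
coverings of $M$.
\item Every Tonelli Lagrangian on a connected finite covering of $M$ satisfies $c_u=c_a$.
\end{enumerate}
\end{theorem}

\proof Every finitely presented group is the fundamental group of a closed $n$-manifold when $n\geq4$. Take $M$ with
$\pi_1(M)=\Pi$. Property 1 follows from Lemma~\ref{HNN}. Property 2 follows from Lemma~\ref{Pi} and
Proposition~\ref{reduction}, with $K=\{1\}$ and $K'=\Pi$. For property 3, let $\Pi'$ be the fundamental group of the finite
covering, and use the same two results on that covering with $K=\{1\}$ and $K'=[\Pi',\Pi']$.
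\qed

\begin{remark}{\rm
On this manifold, a subsolution of the Hamilton-Jacobi equation on $\widetilde M$ at energy $k$ yields a subsolution on $M$ itself
at every energy above $k$ (Proposition~\ref{HJ}). All levels above $c_u$ are of contact type
(Proposition~\ref{contact}). Almost every level between $\max_x\min_pH(x,p)$ and $c(L)$ carries a contractible periodic orbit,
by the theorem of Contreras \cite{Contreras} for energies below $c_u$.}
\end{remark}

\begin{remark}{\rm
For the bare equality $c_u=c_a$ there is a second counterexample. Ol'shanskii and Sapir \cite{OS} constructed a non-amenable
finitely presented group that is an extension of a torsion group by $\Z$. Its commutator subgroup is a torsion group, so
Lemma~\ref{tools}.1 applies. That group has no free non-abelian subgroup. Theorem~\ref{counter} shows that no subgroup of
$\pi_1(M)$ can force a gap merely by its presence.}
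\end{remark}

\subsubsection{Magnetic fields that are not exact}

For a Riemannian metric and a closed $2$-form $\sigma$ on $M$, the critical values of \cite{CFP} are
\[
c(\sigma)=\inf_\vartheta\sup_{\widetilde M}\tfrac12|\vartheta|^2,\qquad c_0(\sigma)=\inf_\theta\max_M\tfrac12|\theta|^2 .
\]
Here $\vartheta$ runs over the primitives of $\sigma$ on $\widetilde M$, $\theta$ runs over its primitives on $M$, and the infimum of the
empty set is $+\infty$. The two values agree when $\Gamma$ is amenable \cite{CFP}. The converse of this statement fails too.

\begin{proposition}
If $\pi_1(M)=\Pi$, then $c(\sigma)=c_0(\sigma)$ for every metric and every closed $2$-form $\sigma$.
\end{proposition}

\proof If $\sigma=d\theta$, then $c(\sigma)=c_u(L_\theta)$ and $c_0(\sigma)=c_a(L_\theta)$ by Proposition~\ref{HJ}. These are equal by
Lemma~\ref{Pi} and Proposition~\ref{reduction}. It remains to show that $\sigma$ is exact whenever it has a bounded primitive
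$\vartheta$ on $\widetilde M$.

In that case $\sigma$ integrates to zero on spheres. By Hopf's theorem, its periods factor through $H_2(\Pi;\R)$. Since $N^3$ is
acyclic, $H_2(\Pi;\R)\cong H_2(P;\R)$. The latter space is a quotient of $H_2(A;\R)$, because $A$ has finite index in $P$. The group
$A\cong\Z^2$ lifts to $\Pi$ by $(a_1,a_2,a_3)\mapsto(t^{a_1},t^{a_2},t^{a_3})$. So it is enough to check that $\int_{T^2}f^*\sigma=0$ for a smooth
map $f:T^2=\R^2/\Z^2\to M$ inducing this lift.

Lift $f$ to $\tilde f:\R^2\to\widetilde M$. The form $\tilde f^*\vartheta$ is bounded. Stokes' theorem on the square $[0,j]^2$ gives
$j^2\,|\int_{T^2}f^*\sigma|\leq\mathrm{const}\cdot j$ for all $j\geq1$. Hence the integral is zero.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions and Future Research}

In dimension at least three, whether two regular coverings can have different critical values is a property of their deck
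groups, and Theorem~\ref{criterion} identifies it. For the universal and the abelian covering, equality for all Lagrangians
is equivalent to amenability up to dimension three. From dimension four on it is strictly weaker, and it puts no
restriction on the subgroups of the fundamental group. We have not been able to decide the following cases.

\begin{enumerate}
\item {\it Lattices of higher rank.} Does a cocompact irreducible lattice in a semisimple group of real rank at least two
contain an ascending element? Quasimorphisms are of no help here, but Proposition~\ref{wreath} shows that their absence
does not settle the matter.

\item {\it Aspherical manifolds.} The group $\Pi$ has torsion, so the manifolds of Theorem~\ref{counter} are not aspherical.
We do not know whether the converse of the Fathi-Maderna theorem holds for closed aspherical manifolds.

\item {\it The size of the gap.} Proposition~\ref{reconstruction} gives no sharp bound for $c_a-c_u$. For a fixed metric, it
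would be interesting to determine the supremum of $c_a(L_\theta)/c_u(L_\theta)$ over the forms $\theta$ that are not closed.
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{appendices}

\section{Finitely presented groups}\label{app}

A countable group is recursively presented if it has a presentation with countably many generators and a recursively
enumerable set of relators. It is acyclic if its integral homology vanishes in all positive degrees.

Higman \cite{Higman} proved that every countable recursively presented group embeds in a finitely presented group. He
deduced that a single finitely presented group contains all of them. Baumslag, Dyer and Miller \cite{BDM} proved that every
finitely presented group embeds in a finitely presented acyclic group. Together these results give the following.

\begin{theorem}[\cite{Higman,BDM}]\label{universal}
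There is a finitely presented acyclic group that contains a copy of every countable recursively presented group.
\end{theorem}

The second result that we use is the criterion of Bridson, Howie, Miller and Short for subgroups of direct products.

\begin{theorem}[\cite{BHMS}]\label{VSP}
Let $G_1,\dots,G_m$ be finitely presented groups, $m\geq2$, and let $G$ be a subgroup of $G_1\times\dots\times G_m$. If the projection of
$G$ to $G_i\times G_j$ has finite index for all $i<j$, then $G$ is finitely presented.
\end{theorem}

\end{appendices}

\end{document}
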